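\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\lb}{\bar{\ell}}
\newcommand{\Lb}{\bar{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}

\title[Dissipative Relativistic Fluid Flow with Large Data]{Dissipative relativistic fluid flow with large data:\\ Global existence and convergence to entropy solutions in the zero viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lorentz invariant dissipative Euler equations $\partial_\nu T^{\mu\nu}=\eps\,\Box u^\mu$ of Chaddha and Reintjes in one spatial dimension. Global existence was known for small data, and the zero viscosity limit for travelling waves. We prove global existence for data of any size which obey a one-sided bound on the expansion of the fluid, provided the pressure law satisfies $\rho p'\le p$. The condition on the pressure is necessary, and the constant in the bound is optimal. For $p=\sigma^2\rho$ we prove a second law of thermodynamics, and we prove that a subsequence of the viscous solutions converges strongly as $\eps\to0$ to an entropy solution of the relativistic Euler equations. The Euler data may be large, discontinuous and unbounded, and may contain vacuum. For every other convex pressure law the model breaks down in finite time for some data at rest.
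\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Solutions of the compressible Euler equations develop shocks. The classical way to continue them, and to single out the physical shocks, is to add a small viscosity and send it to zero. For isentropic gas dynamics in one spatial dimension, this limit was justified for large data by DiPerna \cite{DiPerna} for Laplacian viscosity, and by Chen and Perepelitsa \cite{ChenPerepelitsa} for the Navier--Stokes viscosity.

For the relativistic Euler equations with a linear pressure law, large solutions were constructed by Smoller and Temple \cite{SmollerTemple} with the Glimm scheme, and by LeFloch and Yamazaki \cite{LeFlochYamazaki} with the Lax--Friedrichs scheme. Chen and Schrecker \cite{ChenSchrecker} used Laplacian viscosity for the system of baryon number and momentum. None of these approximations is Lorentz invariant. Causal and Lorentz invariant theories of viscous fluids exist \cite{FreistuehlerTemple, BDN}, but they are hyperbolic and do not smooth, and in the M\"uller--Israel--Stewart theory large solutions are known to break down \cite{DHR}. This leads to the question: \textit{Is there a causal, Lorentz invariant viscous model whose solutions exist globally for large data and converge, as the viscosity vanishes, to an entropy solution of the relativistic Euler equations?}

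Chaddha and Reintjes \cite{CR} proposed for this purpose the \textit{dissipative relativistic Euler equations}
\begin{equation}\label{model}
\partial_\nu T^{\mu\nu}=\eps\,\Box u^\mu,\qquad T^{\mu\nu}=(\rho+p)u^\mu u^\nu+p\,\eta^{\mu\nu},\qquad u^\mu u_\mu=-1,
\end{equation}
with density $\rho$, pressure $p=p(\rho)$, Minkowski metric $\eta$ and constant viscosity $\eps>0$. In one spatial dimension, where $\Box=-\partial_t^2+\partial_x^2$, they proved local well-posedness and causality, and global existence with decay for data that are small in $H^s\cap L^1$ \cite[Thms.~2.3, 2.4]{CR}. For convex pressure laws they proved that each Lax shock is a zero viscosity limit of travelling waves, and that these waves produce entropy \cite[Thm.~2.2]{CR}.

The closest later work is by LeFloch and Pascual-de-Zulueta \cite{LP}. They replace $\eps$ by the variable coefficient $\eps\sqrt{t^2-x^2}$, which makes the Riemann problem self-similar, and prove convergence to the Riemann solution for large Riemann data and genuinely nonlinear pressure laws. For other causal models, Le Floch and LeFloch \cite{LL} prove viscosity independent energy estimates for regular flows, and announce a study of the zero viscosity limit in \cite{LL2}.

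In this paper we answer the above question affirmatively, for \eqref{model} itself in one spatial dimension.

\begin{itemize}[leftmargin=.9cm]
\item[(I)] In Theorem \ref{Thm_global} we replace the smallness assumption for global existence in \cite{CR} by a one-sided bound on the expansion of the fluid. We determine exactly the pressure laws for which this is possible. Among convex laws, these are the linear ones.
\item[(II)] In Theorem \ref{Thm_entropy} we extend positivity of entropy production from travelling waves to general solutions, for $p=\sigma^2\rho$ and a suitably corrected entropy current.
\item[(III)] In Theorem \ref{Thm_limit}, our main result, we establish the zero viscosity limit for $p=\sigma^2\rho$ and general large data. To our knowledge this is the first such result for a causal, Lorentz invariant viscosity.
\end{itemize}

The starting point is that \eqref{model} describes dust interacting with two beams of light, and so is a kinetic model with three velocities. Several of our tools have precedents. Estimates along characteristics by conserved fluxes come from the theory of discrete Boltzmann equations \cite{Beale, Bony}. Extending entropies off equilibrium is a standard idea for relaxation systems \cite{CLL, Tzavaras}. We use the compensated compactness method of Murat and Tartar \cite{Murat, Tartar} with exponential entropies, as did DiPerna \cite{DiPerna}. Analytic continuation in the parameter of such entropies is due to Huang and Wang \cite{HuangWang}. They continue the commutation relations for bounded solutions, whereas we continue the compactness of the entropy productions. Our final step is a variant of the determinant identities used to reduce Young measures in \cite{Serre, LPS}.

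\section{Statement of Results}

We write $u=(\cosh\theta,\sinh\theta)$, so that $v=\tanh\theta$ is the fluid velocity. We assume throughout that
\begin{equation}\label{eos}
p\in C^1([0,\infty))\cap C^\infty((0,\infty)),\qquad p(0)=0,\qquad 0\le p'<1 .
\end{equation}
A \textit{classical solution} of \eqref{model} has $\rho\in C^1$, $\rho>0$ and $\theta\in C^2$. Its data are the values $\rho_0\in C^1(\R)$, $\theta_0\in C^2(\R)$, $\theta_1\in C^1(\R)$ of $\rho,\theta,\partial_t\theta$ at $t=0$, with $\rho_0>0$. Nothing is assumed at spatial infinity. Set $\partial_\pm=\partial_t\pm\partial_x$, and introduce the null vectors $\ell,\lb$ and the scalars $A,B$ by
\begin{equation}\label{AB}
\ell=e^{\theta}(1,1),\quad \lb=e^{-\theta}(1,-1),\quad A=p+\eps e^{-\theta}\partial_-\theta,\quad B=p-\eps e^{\theta}\partial_+\theta .
\end{equation}

\subsection{Global existence for large data}
Let $|\dot u|$ be the length of the acceleration $u^\nu\partial_\nu u^\mu$. Our hypothesis on the data is the Lorentz invariant \textit{expansion bound}
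\begin{equation}\label{bound}
\eps\big(\partial_\nu u^\nu+|\dot u|\big)\le p ,
\end{equation}
which is equivalent to $A\ge0$, $B\ge 0$. It allows arbitrarily strong compression. It holds for all data \textit{at rest}, that is, with $\theta_0=\theta_1=0$. It holds for the small data of \cite[Thm.~2.4]{CR}. It also holds for any fixed data with $\inf p(\rho_0)>0$ and bounded $\theta_0,\theta_0',\theta_1$, once $\eps$ is small.

\begin{Thm}\label{Thm_global}
Assume \eqref{eos} and let $\eps>0$.\\
\textbf{(i)} Suppose $\rho p'(\rho)\le p(\rho)$ for all $\rho>0$. Then for all data satisfying \eqref{bound}, equation \eqref{model} has a unique classical solution on $[0,\infty)\times\R$. It is smooth if the data are smooth. It satisfies \eqref{bound} everywhere, strictly if the data do.\\
\textbf{(ii)} Suppose $\rho p'(\rho)>p(\rho)$ for some $\rho>0$. Then there are smooth data at rest, with $\rho_0>0$ constant outside a compact set, for which the density tends to zero in finite time. In particular, no global classical solution exists.\\
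\textbf{(iii)} Suppose $p\not\equiv0$ and let $\kappa>1$. Then the same breakdown occurs for some smooth data which satisfy \eqref{bound} with $\kappa p$ in place of $p$.
\end{Thm}

A convex law with $p(0)=0$ satisfies $p\le\rho p'$. So among the convex laws used for shock waves in \cite{CR}, subject to \eqref{eos}, part (i) applies to the linear ones and part (ii) to all others.

\subsection{Entropy production}
For the remaining results, let $p=k\rho$ with $k=\sigma^2\in(0,1)$. Radiation is the case $k=\frac13$. Set
\begin{equation}\label{constants}
\gamma=\frac1{1+k},\quad \delta=\frac{1-k}{2k},\quad q=\frac{1+3k}{1-k^2},\quad \omega=\frac{(1+k)(3+k)}{1+3k}.
\end{equation}
Note that $\frac12<\gamma<1$, $q>1$ and $\omega>2$. The thermodynamic entropy current of the perfect fluid is a multiple of $p^\gamma u$. We correct it off equilibrium as follows.

\begin{Thm}\label{Thm_entropy}
Let $p=k\rho$, and consider a classical solution with $A,B>0$.\\
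\textbf{(i)} For $c=\delta/(8+\delta)$, the current
$$S=\tfrac{1-c}2\big(A^\gamma\ell+B^\gamma\lb\,\big)+c\,p^\gamma u$$
satisfies $\partial_\nu S^\nu\ge0$, with equality exactly where $\partial_t\theta=\partial_x\theta=0$.\\
\textbf{(ii)} The currents
$$H=e^{(q\omega-1)\theta}\big(A^q\ell+\delta p^qu\big),\qquad \bar H=e^{-(q\omega-1)\theta}\big(B^q\lb+\delta p^qu\big)$$
satisfy $\partial_\nu H^\nu\le0$ and $\partial_\nu\bar H^\nu\le0$.
\end{Thm}

Part (ii) bounds the energy density in $L^q_\loc$, independently of $\eps$. This takes the place of the invariant regions available for Laplacian viscosity.

\subsection{The zero viscosity limit}
Let $\rho_0\ge0$ and $\theta_0$ now be measurable data for the Euler equations, with
\begin{equation}\label{Euler-data}
\rho_0\,e^{\omega|\theta_0|}\in L^q_\loc(\R).
\end{equation}
This includes all bounded data. Since $\omega<\sigma+\sigma^{-1}$, it also includes the data of \cite{LeFlochYamazaki}, for which $\rho_0e^{(\sigma+\sigma^{-1})|\theta_0|}$ is bounded.

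An \textit{entropy solution} is a measurable pair $(\rho,\theta)$ with $\rho\ge0$ and $\rho e^{2|\theta|}$ locally integrable, such that for all $0\le\chi\in C_c^\infty([0,\infty)\times\R)$,
\begin{align}
\iint T^{\mu\nu}\partial_\nu\chi\,dx\,dt+\int T^{\mu0}(\rho_0,\theta_0)\,\chi(0,x)\,dx&=0,\label{weak}\\
\iint \rho^\gamma u^\nu\partial_\nu\chi\,dx\,dt+\int \rho_0^\gamma\cosh\theta_0\,\chi(0,x)\,dx&\le0.\label{second-law}
\end{align}
Across a shock, \eqref{second-law} is the Lax condition.\footnote{In the rest frame of the shock, with $v_L,v_R>0$, the jump conditions give $v_Lv_R=k$, and the entropy flux is proportional to $N(v)=(v^{2k}(1-v^2)^{1-k})^{\gamma/2}$. For $k<v<1$ one has $v\frac{d}{dv}\log\frac{N(k/v)}{N(v)}=\frac{(v^2-k)^2}{(1-v^2)(v^2-k^2)}$. So entropy increases exactly when $v_R<\sigma<v_L$.}

We call a family of data for \eqref{model} \textit{well prepared} if, at $t=0$,
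\begin{itemize}[leftmargin=.9cm]
\item[(a)] $A^\eps>0$ and $B^\eps>0$;
\item[(b)] $(\rho^\eps+A^\eps+B^\eps)e^{\omega|\theta^\eps|}$ is bounded in $L^q_\loc(\R)$;
\item[(c)] $(\rho^\eps,\theta^\eps,A^\eps,B^\eps)\to(\rho_0,\theta_0,k\rho_0,k\rho_0)$ almost everywhere as $\eps\to0$.
\end{itemize}

\begin{Thm}\label{Thm_limit}
Let $p=\sigma^2\rho$ with $0<\sigma<1$, and assume \eqref{Euler-data}.\\
\textbf{(i)} Well prepared smooth data exist.\\
\textbf{(ii)} For any well prepared data, let $(\rho^\eps,\theta^\eps)$ be the global solutions of \eqref{model}. Every sequence $\eps\to0$ has a subsequence along which
$$T^{\mu\nu}(\rho^\eps,\theta^\eps)\longrightarrow T^{\mu\nu}(\rho,\theta)\quad\text{in }L^s_\loc([0,\infty)\times\R),\quad 1\le s<q,$$
where $(\rho,\theta)$ is an entropy solution with data $(\rho_0,\theta_0)$. Moreover, $\rho e^{\omega|\theta|}\in L^\infty_\loc([0,\infty);L^q_\loc(\R))$.
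\end{Thm}

By Theorem \ref{Thm_global} (ii), this theorem cannot hold for any other convex law, because the viscous solutions need not exist. The counterexamples have densities close to vacuum and oscillate on the scale $\eps$. We do not decide whether the limit exists for a nonlinear law and fixed smooth data. We also do not prove uniqueness of the limit, the entropy inequality for every convex entropy, or a decay rate for large data.

We derive the kinetic form of \eqref{model} in Section \ref{Sec_kinetic}. Theorems \ref{Thm_global}, \ref{Thm_entropy} and \ref{Thm_limit} are proven in Sections \ref{Sec_global}, \ref{Sec_entropy} and \ref{Sec_limit}, respectively.

\section{Reduction to a Three-Velocity System}\label{Sec_kinetic}

Note that $u=\frac12(\ell+\lb)$. The derivatives along $\ell$, $\lb$ and $u$ are
$$L=e^\theta\partial_+,\qquad \Lb=e^{-\theta}\partial_-,\qquad D=\tfrac12(L+\Lb).$$
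Write $\dv V=\partial_\nu V^\nu$, and set $\alpha=A-p$, $\beta=B-p$ and $R=\rho-p\ge0$. By \eqref{AB},
\begin{equation}\label{rules}
\eps L\theta=-\beta,\qquad \eps\Lb\theta=\alpha,\qquad \eps\dv\ell=-\beta,\qquad \eps\dv\lb=-\alpha .
\end{equation}
Since $|\dot u|=|D\theta|$, this gives $p-\eps(\dv u+|\dot u|)=\min(A,B)$, as claimed below \eqref{bound}. The reflection $x\to-x$, $\theta\to-\theta$ preserves \eqref{model} and exchanges $A$ and $B$.

\begin{Lemma}\label{Lemma_system}
Equation \eqref{model} is equivalent to $\dv J=\dv\bar J=0$, where
\begin{equation}\label{J}
J=e^\theta(Ru+A\ell),\qquad \bar J=e^{-\theta}(Ru+B\lb\,).
\end{equation}
Its classical solutions correspond to the $C^1$ solutions of the diagonal system
\begin{equation}\label{system}
\begin{aligned}
\eps D\rho&=F(\rho,A,B), &\qquad \eps LA&=G(\rho,A,B),\\
\eps L\theta&=p-B, &\qquad \eps\Lb B&=G(\rho,B,A),
\end{aligned}
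\end{equation}
with $\rho>0$ and with initial values of $A,B$ given by \eqref{AB}. Here
\begin{align*}
F&=AB+\tfrac12R(A+B)-\rho p,\\
G&=(1+p')\big(A+\tfrac12R\big)B-\big(2p+\tfrac12(1-p')R\big)A+g(\rho),\qquad g=p\,(p-\rho p').
\end{align*}
\end{Lemma}

\begin{proof}
We have $T^{0\nu}+T^{1\nu}=e^\theta(Ru+p\ell)^\nu$ and
$$\dv(e^\theta\alpha\ell)=\eps\,\partial_+\partial_-e^\theta=-\eps\,\Box(u^0+u^1).$$
So the sum of the two equations in \eqref{model} is $\dv J=0$. By reflection, their difference is $\dv\bar J=0$. The equality of mixed derivatives of $\theta$ reads
\begin{equation}\label{null}
\dv(\alpha\ell+\beta\lb\,)=0 .
\end{equation}
Expanding these three laws with \eqref{rules} gives
\begin{equation}\label{three}
\begin{gathered}
\eps(DR+LA)=\beta(R+2A),\qquad \eps(DR+\Lb B)=\alpha(R+2B),\\
\eps(LA+\Lb B-2Dp)=2\alpha\beta .
\end{gathered}
\end{equation}
Adding the first two and subtracting the third yields
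$$\eps D\rho=\alpha\beta+\tfrac12(\rho+p)(\alpha+\beta)=F.$$
Since $DR=(1-p')D\rho$, the first equation then gives $\eps LA=\beta(R+2A)-(1-p')F=G$, and the second gives the equation for $B$.

Conversely, a $C^1$ solution of \eqref{system} satisfies \eqref{three}, whose last equation reads $\eps(L\alpha+\Lb\beta)=2\alpha\beta$. Hence the continuous function $\zeta=\eps\partial_-\theta-e^\theta\alpha$ satisfies, in the sense of distributions,
$$\eps\,\partial_+\zeta=-\eps\,\partial_-(e^{-\theta}\beta)-\eps\,\partial_+(e^\theta\alpha)=\beta e^{-\theta}\zeta .$$
It vanishes at $t=0$, hence identically. Thus \eqref{rules} holds, $\theta\in C^2$, and \eqref{three} gives $\dv J=\dv\bar J=0$.
\end{proof}

The speeds of \eqref{system} are $\pm1$ and $\tanh\theta$. We use the classical local theory of quasilinear hyperbolic systems \cite{LiYu}, \cite[Ch.~3]{Bressan}. Given $C^1$ data on $[x_0-T,x_0+T]$ with $\rho_0>0$, there is a unique $C^1$ solution on a maximal domain
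$$\Delta=\{0\le t<T_*,\ |x-x_0|\le T-t\},\qquad 0<T_*\le T.$$
It is smooth if the data are. If $T_*<T$, then $1/\rho$, or the solution, or its first derivatives are unbounded on $\Delta$.

\begin{Lemma}\label{Lemma_continuation}
If $\rho,1/\rho,A,B,\theta$ are bounded on $\Delta$, then $T_*=T$.
\end{Lemma}

\begin{proof}
Write \eqref{system} as $\partial_tU_i+\lambda_i\partial_xU_i=f_i(U)$. Along the $i$-th characteristic, $\partial_xU_i$ changes at the rate $\nabla f_i\cdot\partial_xU-(\partial_x\lambda_i)\,\partial_xU_i$. By \eqref{rules}, $\partial_x\theta$ is bounded, and so is each $\partial_x\lambda_i$. Gr\"onwall's inequality then bounds $\partial_xU$, and the equations bound $\partial_tU$.
\end{proof}

\section{Global Existence and Breakdown}\label{Sec_global}

We use the following comparison principle twice.

\begin{Lemma}\label{Lemma_comparison}
Let $V_1,V_2\in\{L,\Lb,D\}$, and let $f_1,f_2\in C^1(\Delta)$ satisfy
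$$V_if_i\ge c_{i1}f_1+c_{i2}f_2,\qquad i=1,2,$$
with continuous coefficients and $c_{12},c_{21}\ge0$. If $f_1,f_2\ge0$ at $t=0$, then $f_1,f_2\ge0$ on $\Delta$. The same holds with strict inequalities.
\end{Lemma}

\begin{proof}
Backward characteristics stay in $\Delta$. Let $m(t)$ be the maximum of the negative parts of $f_1,f_2$ at time $t$. Integration along characteristics, with an integrating factor for $c_{ii}$, gives $m(t)\le C\int_0^tm$ on compact subintervals of $[0,T_*)$. So $m=0$. Then $V_if_i\ge c_{ii}f_i$, which preserves strict positivity.
\end{proof}

\subsection{Proof of Theorem \ref{Thm_global} - Part (i)}
It suffices to verify the hypothesis of Lemma \ref{Lemma_continuation} for all $x_0$ and $T$, since the local solutions then fit together by uniqueness. By assumption $g\ge0$, and $p/\rho$ is non-increasing. Thus $R\ge(1-k_0)\rho$, where $k_0=p'(0)<1$.

\smallskip\noindent\textit{Step 1: Positivity.}
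We have $G\ge c_{11}A+\frac12(1+p')RB$ with a continuous $c_{11}$. So Lemma \ref{Lemma_comparison} gives $A,B\ge0$, with strict inequality if it holds initially. Hence $\eps D\rho\ge-\rho^2$, which gives $1/\rho\le\max(1/\rho_0)+T/\eps$.

\smallskip\noindent\textit{Step 2: The rapidity.}
Define $\phi$ on $\Delta$ by $\partial_x\phi=J^0$, $\partial_t\phi=-J^1$ and $\phi(0,x_0-T)=0$. Define $\bar\phi$ from $\bar J$ in the same way. By \eqref{J},
\begin{equation}\label{potentials}
\begin{aligned}
L\phi&=e^\theta R, & \Lb\phi&=-e^\theta(R+2A), & D\phi&=-e^\theta A,\\
L\bar\phi&=e^{-\theta}(R+2B), & \Lb\bar\phi&=-e^{-\theta}R, & D\bar\phi&=e^{-\theta}B .
\end{aligned}
\end{equation}
Both potentials increase along $L$ and decrease along $\Lb$, so they stay within their initial ranges. Thus $0\le\phi,\bar\phi\le E$, where $E$ is the integral of $J^0+\bar J^0$ over the base of $\Delta$. By \eqref{rules} and \eqref{potentials},
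$$\eps Le^{-\theta}=e^{-\theta}(B-p)\le\tfrac12L\bar\phi,\qquad \eps\Lb e^{\theta}=e^\theta(A-p)\le-\tfrac12\Lb\phi .$$
Therefore $e^{|\theta|}\le\max e^{|\theta_0|}+E/(2\eps)$ on $\Delta$.

\smallskip\noindent\textit{Step 3: Upper bounds.}
We have $F\le(A+\rho)B+\rho A$ and
$$G\le2(A+\rho)B+\rho^2\le(1-k_0)^{-1}(A+\rho)(R+2B).$$
By Step 2 and \eqref{potentials}, there is a constant $K$ such that
$$LA\le K(A+\rho)L\bar\phi,\qquad D\rho\le K(A+\rho)D\bar\phi-K\rho\,D\phi .$$
Set $\tilde\rho=\rho e^{K\phi}\ge\rho$ and $K'=Ke^{KE}$. Then
$$LA\le K'(A+\tilde\rho)L\bar\phi,\qquad D\tilde\rho\le K'(A+\tilde\rho)D\bar\phi .$$
Choose $M$ so that $f_1=M-Ae^{-2K'\bar\phi}$ and $f_2=M-\tilde\rho e^{-2K'\bar\phi}$ are non-negative at $t=0$. These functions satisfy
$$Lf_1\ge K'(L\bar\phi)(f_2-f_1),\qquad Df_2\ge K'(D\bar\phi)(f_1-f_2).$$
Since $L\bar\phi,D\bar\phi\ge0$, Lemma \ref{Lemma_comparison} gives $A,\rho\le Me^{2K'E}$. The bound on $B$ follows by reflection. \hfill$\Box$

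\subsection{Proof of Theorem \ref{Thm_global} - Parts (ii) and (iii)}
Near vacuum $F\approx AB$. So the density is driven to zero where a negative beam $A$ meets a positive beam $B$. We produce such beams from two thin slabs of matter.

A dilation of spacetime changes $\eps$ and preserves the values of $\rho,\theta,A,B$. We may therefore take $\eps=1/h$ with $h>0$ as small as we wish. In case (ii), let $\kappa=0$ and choose $\rho_*$ with $\rho_*p'(\rho_*)>p(\rho_*)$. Then $p_*=p(\rho_*)>0$ by \eqref{eos}, and $g(\rho_*)<0$. In case (iii), choose any $\rho_*$ with $p_*>0$.

Let $I_1=[-1,0]$ and $I_2=[5,6]$. Choose a smooth $\rho_0$ with $h^3\le\rho_0\le\rho_*$, equal to $h^3$ outside $I_1\cup I_2$, and equal to $\rho_*$ on $[-1+h,-h]\cup[5+h,6-h]$. Let $\theta_0=0$ and $\eps\theta_1=-\kappa p(\rho_0)$. Then
$$A_0=(1-\kappa)p(\rho_0),\qquad B_0=(1+\kappa)p(\rho_0),$$
so the data are as required. Take $x_0=1$ and $T=11$.

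As long as $\rho,|A|,|B|\le(2+\kappa)\rho_*+1$ and $|\theta|\le1$, each unknown in \eqref{system} changes along its characteristics at a rate $O(h)$. For small $h$ these bounds therefore persist on $\Delta$. By Lemma \ref{Lemma_continuation}, it suffices to show $T_*\le5$. Assume to the contrary that $T_*>5$. We have $\theta=O(h)$ and
\begin{equation}\label{transport}
A=A_0(x-t)+O(h),\qquad B=B_0(x+t)+O(h).
\end{equation}
Particle paths move by $O(h)$, and $\rho$ changes along them by $O(h)$. Hence, at distance at least $Ch$ from the four endpoints, $\rho=\rho_*+O(h)$ inside the slabs and $\rho=O(h)$ outside. We also note that
\begin{equation}\label{sources}
F=AB+O(\rho),\qquad G=O(|A|+\rho),\qquad G=g(\rho)+O(|A|+|B|).
\end{equation}
Let $\xi(t)$ be a particle path starting between the slabs. Integrating the equation for $\rho$ along it, with an integrating factor for the term $O(\rho)$, gives
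\begin{equation}\label{rho5}
\rho(5,\xi(5))=O(h^3)+h\int_0^5\big(1+O(h)\big)\,(AB)(t,\xi(t))\,dt .
\end{equation}

In case (iii), take $\xi(0)=\frac52$. By \eqref{transport}, the integral equals $(1-\kappa^2)p_*^2+O(h)$. So \eqref{rho5} is negative for small $h$, a contradiction.

In case (ii), take $\xi(0)=1$ and split the integral as follows, with $C$ large.

\smallskip\noindent\textit{Times $t\le4-Ch$.} The backward $\Lb$-line from $(t,\xi(t))$ stays between the slabs. On it $\rho=O(h)$ and $B=O(h)$, so $\partial_-B=O(h^2)$ by \eqref{sources}. Since $B=O(h^3)$ at its foot, $B=O(h^2)$. These times contribute $O(h^2)$.

\smallskip\noindent\textit{Times within $Ch$ of $4$ or $5$.} Here $A=O(h)$ by \eqref{transport}. These times also contribute $O(h^2)$.

\smallskip\noindent\textit{Times $4+Ch\le t\le5-Ch$.} Here $B=p_*+O(h)$. The backward $L$-line from $(t,\xi(t))$ has its foot in $[-4,-3]$. So $A=O(h^3)$ at the foot and $A=O(h)$ along the line. The line crosses $I_1$ in unit time, at points $(s,x)$ with $x+s$ within $O(h)$ of $[1,4]$, where $B=O(h)$. By \eqref{sources}, apart from a set of times of length $O(h)$, we have $G=g(\rho_*)+o(1)$ inside $I_1$ and $G=O(h)$ outside. Hence $A(t,\xi(t))=h\,(g(\rho_*)+o(1))$.

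\smallskip
Altogether $\rho(5,\xi(5))=h^2\big(p_*g(\rho_*)+o(1)\big)<0$, again a contradiction. \hfill$\Box$

\section{Entropy Production}\label{Sec_entropy}

From now on $p=k\rho$, so that $R=2\delta p$ and $1+2\delta=1/k$. System \eqref{system} gives
\begin{equation}\label{linear}
\begin{gathered}
\eps Dp=k\alpha\beta+\tfrac{1+k}2\,p\,(\alpha+\beta),\\
\eps LA=(1+k)\big(A\beta+\delta p(B-A)\big),\qquad \eps\Lb B=(1+k)\big(B\alpha+\delta p(A-B)\big).
\end{gathered}
\end{equation}
Let $X=A/p$ and $Y=B/p$. For real $a,b$, set $j=(1+k)a$. By \eqref{rules} and \eqref{linear}, the divergences of the three currents $e^{b\theta}A^a\ell$, $e^{b\theta}B^a\lb$ and $e^{b\theta}p^au$ equal $\eps^{-1}e^{b\theta}p^{a+1}$ times, respectively,
\begin{equation}\label{P}
\begin{aligned}
P_1&=(j-b-1)X^a(Y-1)+j\delta X^{a-1}(Y-X),\\
P_2&=(j+b-1)Y^a(X-1)+j\delta Y^{a-1}(X-Y),\\
P_3&=ak(X-1)(Y-1)+\tfrac12(j+b-1)(X-1)+\tfrac12(j-b-1)(Y-1).
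\end{aligned}
\end{equation}

\subsection{Proof of Theorem \ref{Thm_entropy} - Part (i)}
We prove more, since we shall need a family of entropies. For $\lambda\in\mathbb C\setminus\{0\}$, let
\begin{equation}\label{ab}
\begin{aligned}
a&=\tfrac12+\tfrac{1-k}{4(1+k)}(\lambda+\lambda^{-1}), &\qquad \Phi&=\tfrac12(\lambda+1),\\
b&=\tfrac{1-k}{4\sigma}(\lambda-\lambda^{-1}), &\qquad \Psi&=\tfrac\sigma2(\lambda-1).
\end{aligned}
\end{equation}
Then $j-1=\frac{1-k}{4\lambda}(\lambda-1)^2$ and $j-k=\frac{1-k}{4\lambda}(\lambda+1)^2$. Consequently
\begin{equation}\label{entropy-relations}
(j-1)\Phi=b\Psi,\qquad (j-1+2j\delta)\Psi=b\Phi .
\end{equation}
With $n=\frac12(\ell-\lb)$, define
\begin{equation}\label{Sigma}
\Sigma_\lambda=p^ae^{b\theta}(\Phi u+\Psi n).
\end{equation}
For $\lambda>0$, define its extension off equilibrium by
$$S_\lambda=e^{b\theta}\big(c_1A^a\ell+c_2B^a\lb+c\,p^au\big),\qquad c_1=\tfrac12(\Phi-c+\Psi),\quad c_2=\tfrac12(\Phi-c-\Psi).$$
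Then $S_\lambda=\Sigma_\lambda$ when $A=B=p$. At $\lambda=1$ we have $a=\gamma$, $j=1$, $b=0$, $S_1=S$ and $\Sigma_1=p^\gamma u$. For $0<a<1$, let $f(X)=1-X^{a-1}$, an increasing function with $f(1)=0$, and set
$$\D_1=\big(f(X)-f(Y)\big)(X-Y),\qquad \D_2=|X-1|\,|Y-1|,\qquad \D=\D_1+\D_2 .$$

\begin{Lemma}\label{Lemma_H}
There is a compact interval $I$ with $1$ in its interior, such that $\dv S_\lambda\ge0$ for all $\lambda\in I$. Moreover, with $\D$ taken at $a=\gamma$,
\begin{equation}\label{dissipation}
\eps\dv S\ge c\,(1-\gamma)\,p^{1+\gamma}\,\D .
\end{equation}
\end{Lemma}

\begin{proof}
Let $P=c_1P_1+c_2P_2+cP_3$. In \eqref{P}, write each power $X^a,X^{a-1},Y^a,Y^{a-1}$ as $1$ plus a remainder. The resulting terms linear in $X-1$ and $Y-1$ have coefficients
$$\tfrac12(j+b-1)(\Phi-\Psi)-j\delta\Psi\qquad\text{and}\qquad\tfrac12(j-b-1)(\Phi+\Psi)+j\delta\Psi .$$
Both vanish by \eqref{entropy-relations}. What is left is
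\begin{align*}
P={}&\tfrac12j\delta(\Phi-c)\D_1+cak(X-1)(Y-1)+\tfrac12j\delta\Psi\big(f(X)+f(Y)\big)(X-Y)\\
&+c_1(j-b-1)(X^a-1)(Y-1)+c_2(j+b-1)(Y^a-1)(X-1).
\end{align*}
We claim that
\begin{equation}\label{elementary}
(X-1)(Y-1)\ge\D_2-\tfrac2{1-a}\D_1,\qquad |f(X)+f(Y)|\,|X-Y|\le\D_1+2\D_2 .
\end{equation}
By symmetry, assume $X\le Y$. The first inequality is clear unless $X<1<Y$. In that case $f(Y)-f(X)\ge X^{a-1}-1\ge(1-a)(1-X)$ and $Y-X\ge Y-1$. So $\D_1\ge(1-a)\D_2$, which proves it.

For the second inequality there are three cases. If $X\le1\le Y$, then $|f(X)+f(Y)|\le f(Y)-f(X)$. If $1\le X$, the left side is $\D_1+2f(X)(Y-X)$, and $f(X)\le X-1$. If $Y\le1$, the left side is $\D_1+2|f(Y)|(Y-X)$, where $|f(Y)|\le(1-Y)/Y$ and $Y-X\le Y(1-X)$. This proves \eqref{elementary}.

The quantities $\Psi$, $j-1$ and $b$ are $O(|\lambda-1|)$, and $|X^a-1|\le|X-1|$. Hence, for real $\lambda$ near $1$,
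$$P\ge\Big(\tfrac12j\delta(\Phi-c)-\frac{2cak}{1-a}\Big)\D_1+cak\,\D_2-C|\lambda-1|\,\D ,$$
with $C$ independent of $X,Y$. At $\lambda=1$ we have $ak=1-a$, and the bracket equals $\frac12\delta(1-c)-2c=2c$. Both assertions follow.
\end{proof}

Since $\D=0$ only at $X=Y=1$, where $P=0$, this proves part (i). \hfill$\Box$

\subsection{Proof of Theorem \ref{Thm_entropy} - Part (ii)}
By reflection it suffices to treat $H$. Take $a=q$ and $b=q\omega-1=\frac{2(1+k)}{1-k}$ in \eqref{P}. Then
$$j=\tfrac{1+3k}{1-k},\qquad j-b-1=-2,\qquad j+b-1=2j,\qquad j\delta=2+\delta .$$
Therefore $P_1+\delta P_3=g_0(X)+g_1(X)\,Y$, where
\begin{align*}
g_0(X)&=-\delta\big(X^q-1-q(X-1)\big),\\
g_1(X)&=-2X^q+(2+\delta)X^{q-1}+\delta qk(X-1)-\delta .
\end{align*}
By convexity of $X^q$, we have $g_0\le0$. Next, $g_1(0)<0$, $g_1(1)=0$ and $g_1'(1)=j\delta-2-\delta=0$. Moreover,
$$g_1''(X)=(q-1)X^{q-3}\big((2+\delta)(q-2)-2qX\big).$$
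The last factor decreases in $X$. At $X=1$ it equals $\delta q-2(2+\delta)$, which is negative because $\delta q<j\delta=2+\delta$. So there is $X_1\in[0,1)$ such that $g_1$ is convex on $[0,X_1]$ and concave on $[X_1,\infty)$. On the second interval, $g_1$ lies below its tangent at $1$, so $g_1\le0$. On the first, it is convex with non-positive end values. Thus $g_1\le0$ everywhere, and $\dv H\le0$. \hfill$\Box$

\section{The Zero Viscosity Limit}\label{Sec_limit}

Fix well prepared data and a sequence $\eps\to0$. By Theorem \ref{Thm_global} (i), the solutions are global and have $A,B>0$. We drop the superscript $\eps$ where no confusion can arise. Let $Q=(0,T)\times(-T,T)$ with $T$ arbitrary. Constants may depend on $T$ but not on $\eps$. The main step is the following proposition, proven in Subsections \ref{Sub_estimates} - \ref{Sub_reduction}.

\begin{Prop}\label{Prop_main}
\textbf{(i)} The differences $J-e^\theta(Ru+p\ell)$, $\bar J-e^{-\theta}(Ru+p\lb)$ and $S-p^\gamma u$ tend to zero in $L^1(Q)$.\\
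\textbf{(ii)} Along a subsequence there is a pair $(\rho,\theta)$, with $\rho e^{\omega|\theta|}\in L^\infty_\loc([0,\infty);L^q_\loc)$, such that $(p^\eps)^ae^{b\theta^\eps}\to p^ae^{b\theta}$ in $L^s(Q)$ whenever $s<q$ and $|b|<\omega a\le\omega$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Thm_limit}]
(i) Multiply $\rho_0$ and $\theta_0$ by the indicator function of $\{|x|+\rho_0+|\theta_0|\le i\}$. Mollify both, and add a positive constant to the density. By dominated convergence, these last two steps can be made to change $\rho$, $\theta$ and $\rho e^{\omega|\theta|}$ by at most $2^{-i}$ in $L^q(-i,i)$. The resulting smooth data are constant outside a compact set, and they converge almost everywhere to $(\rho_0,\theta_0)$ as $i\to\infty$. Take $\theta_1=0$. There are $\eps_i\downarrow0$ such that the $i$-th data satisfy $|\alpha|,|\beta|\le p/(2i)$ for $\eps\le\eps_i$. Using them for $\eps_{i+1}<\eps\le\eps_i$ gives a well prepared family.

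(ii) The components of $T^{\mu\nu}$ and $p^\gamma u$ are linear combinations of $p$, $pe^{\pm2\theta}$ and $p^\gamma e^{\pm\theta}$. As $\omega>2$ and $\gamma>\frac12$, they converge by Proposition \ref{Prop_main} (ii). At $t=0$, the densities $J^0,\bar J^0,S^0$ are bounded in $L^q_\loc$ and converge almost everywhere, hence in $L^1_\loc$. Now integrate $\dv J=\dv\bar J=0$ and $\dv S\ge0$ against $\chi$, and use Proposition \ref{Prop_main} (i). In the limit we obtain \eqref{weak} and \eqref{second-law}.
\end{proof}

\subsection{Uniform estimates and relaxation}\label{Sub_estimates}
Shrink the interval $I$ of Lemma \ref{Lemma_H} so that $0<a<1$ and $0<1\pm b<\omega a$ on $I$. This is possible since these inequalities hold at $\lambda=1$. Fix $r\in(1,2)$ with $r\le q$ and $r\le1/a$ on $I$.

\begin{Lemma}\label{Lemma_bounds}
For $0\le t\le T$ and $\lambda\in I$,
\begin{gather}
\int_{-T}^T\Big((pe^{\omega|\theta|})^q+(Ae^{\omega\theta})^q+(Be^{-\omega\theta})^q+A+B\Big)dx\le C,\label{Lq}\\
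\iint_Q|\dv S_\lambda|\,dx\,dt\le C,\qquad \iint_Qp^{1+\gamma}\D\,dx\,dt\le C\eps .\label{L1}
\end{gather}
\end{Lemma}

\begin{proof}
If $V$ is a future directed causal vector field with $\dv V\le0$, then the integral of $V^0$ over $|x|\le2T-t$ does not increase in $t$. Applied to $H+\bar H$, this bounds the first three terms in \eqref{Lq}.

By \eqref{null} and \eqref{rules}, the field $e^{-\theta}(\alpha\ell+\beta\lb)$ is divergence free. Hence so is
$$\bar J+\delta e^{-\theta}(\alpha\ell+\beta\lb\,)=e^{-\theta}\big(\delta A\ell+(1+\delta)B\lb\,\big).$$
This field is causal, and its time component is at least $\delta A$. That bounds the integral of $A$, and reflection gives the bound for $B$.

For $0\le m\le\omega$ we have $Ae^{m\theta}\le A+Ae^{\omega\theta}$, and likewise for $Be^{-m\theta}$. By our choice of $I$, it follows that $S_\lambda$ is bounded in $L^1(-T,T)$, uniformly for $t\le T$. Integrating $\dv S_\lambda\ge0$ against a cut-off function gives the first bound in \eqref{L1}. The second then follows from \eqref{dissipation}.
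\end{proof}

The dissipation in \eqref{L1} degenerates at vacuum, where it does not by itself rule out freely streaming beams. The next lemma does.

\begin{Lemma}\label{Lemma_relax}
For $0<m<\omega$, we have $\alpha e^{m\theta}\to0$ and $\beta e^{-m\theta}\to0$ in $L^1(Q)$. Moreover, $S_\lambda-\Sigma_\lambda\to0$ in $L^r(Q)$ for $\lambda\in I$.
\end{Lemma}

\begin{proof}
Let $\eta\in(0,1)$. On $\{|X-1|\ge\eta\}$, the function $\D$ has a positive lower bound. Indeed, $\D_2\ge\eta^2/2$ if $|Y-1|\ge\eta/2$, and otherwise $\D_1$ is bounded below since $f$ is strictly increasing. By \eqref{L1}, the set $\{p\ge\eta,\ |X-1|\ge\eta\}\cap Q$ therefore has measure at most $C_\eta\eps$. The negative part $\alpha^-$ satisfies $\alpha^-\le p$ everywhere, and $\alpha^-\le\eta+\eta p$ off this set. Since $p$ is bounded in $L^q(Q)$, we conclude that $\alpha^-\to0$ in $L^1(Q)$.

The function $\psi=e^\theta/\cosh^2\theta$ is positive and bounded, and \eqref{rules} gives
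$$\psi\,\alpha=\eps\,\partial_-\tanh\theta .$$
So for any cut-off $\chi\ge0$,
$$\iint\chi\psi|\alpha|=O(\eps)+2\iint\chi\psi\alpha^-\longrightarrow0 .$$
Hence the integral of $|\alpha|e^{m\theta}$ over $Q\cap\{|\theta|\le M\}$ tends to zero for each $M$. Where $|\theta|>M$, we have
$$|\alpha|e^{m\theta}\le e^{-(\omega-m)M}|\alpha|e^{\omega\theta}+e^{-mM}|\alpha| .$$
By \eqref{Lq}, the integral of the right side tends to zero as $M\to\infty$, uniformly in $\eps$. This proves the claim for $\alpha$, and the claim for $\beta$ follows by reflection.

Finally, $|A^a-p^a|\le|\alpha|^a$ and $|B^a-p^a|\le|\beta|^a$. Thus
$$|S_\lambda-\Sigma_\lambda|\le C\big(|\alpha|e^{(1+b)\theta/a}\big)^a+C\big(|\beta|e^{-(1-b)\theta/a}\big)^a,$$
which tends to zero in $L^{1/a}(Q)$.
\end{proof}

Taking $m=2$ and $\lambda=1$ proves Proposition \ref{Prop_main} (i).

\subsection{Compactness of the entropy productions}
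So far we control $\dv\Sigma_\lambda$ only for real $\lambda$ near $1$. We now pass to imaginary $\lambda$. We use Vitali's theorem in the following form \cite{ArendtNikolski}. Suppose a locally bounded sequence of holomorphic maps from a connected open set $\Omega_0\subset\mathbb C$ to a Banach space converges in norm on a subset with an accumulation point in $\Omega_0$. Then it converges in norm at every point of $\Omega_0$.

\begin{Lemma}\label{Lemma_Vitali}
For each real $\tau\ne0$, the sequence $\Sigma_{i\tau}$ is bounded in $L^{2q}(Q)$, and $\dv\Sigma_{i\tau}$ is precompact in $H^{-1}_\loc(Q)$.
\end{Lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(Q)$ and set $f_\eps(\lambda)=\chi\dv\Sigma^\eps_\lambda$. For $\lambda\in I$, write
$$f_\eps(\lambda)=\chi\dv S_\lambda+\chi\dv(\Sigma_\lambda-S_\lambda).$$
The first term is bounded in $L^1$ and has fixed compact support. As $r<2$, it is precompact in $W^{-1,r}(\R^2)$. The second term tends to zero in $W^{-1,r}(\R^2)$ by Lemma \ref{Lemma_relax}. So $f_\eps(\lambda)$ is precompact for $\lambda\in I$.

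With $a,b$ as in \eqref{ab}, consider the open set
$$\Omega=\{\lambda\ne0:\ 1+|\operatorname{Re}b|<\omega\operatorname{Re}a<\omega\}.$$
For $\lambda\in\Omega$ we have
\begin{equation}\label{Sigma-bound}
|\Sigma_\lambda|\le C(1+|\lambda|)\,\big(pe^{\omega|\theta|}\big)^{\operatorname{Re}a}.
\end{equation}
By \eqref{Lq}, the holomorphic maps $f_\eps:\Omega\to W^{-1,r}(\R^2)$ are therefore locally bounded, uniformly in $\eps$.

On the imaginary axis, $\operatorname{Re}a=\frac12$ and $b$ is imaginary. On the right half of the unit circle, $\frac12\le a\le\gamma$ and $b$ is imaginary. Since $\omega>2$, both sets lie in $\Omega$. Thus the component $\Omega_0$ of $\Omega$ which contains $I$ also contains $i\R\setminus\{0\}$.

From any subsequence we can extract a further one along which $f_\eps(\lambda)$ converges for all rational $\lambda\in I$. By Vitali's theorem, $f_\eps(i\tau)$ then converges in $W^{-1,r}$. By \eqref{Sigma-bound} with $\operatorname{Re}a=\frac12$, the sequence $\Sigma_{i\tau}$ is bounded in $L^{2q}(Q)$, so $f_\eps(i\tau)$ is bounded in $W^{-1,2q}$. Since $r<2<2q$, interpolation gives convergence in $H^{-1}$.
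\end{proof}

\subsection{Reduction of the Young measure}\label{Sub_reduction}
We describe states by
$$Z=(Z_1,Z_2)=(pe^{\omega\theta},pe^{-\omega\theta})\in[0,\infty)^2,$$
so that vacuum is the boundary of the quadrant. If $|\operatorname{Re}b|<\omega\operatorname{Re}a$, the function
\begin{equation}\label{monomial}
p^ae^{b\theta}=Z_1^{(a+b/\omega)/2}Z_2^{(a-b/\omega)/2}
\end{equation}
extends continuously by zero to the boundary. This applies to the components of $\Sigma_{i\tau}$.

The sequence $Z^\eps$ is bounded in $L^q(Q)$ for every $T$. By the theorem on Young measures \cite{Ball}, a subsequence generates probability measures $\nu_{t,x}$ with finite first moment, such that $f(Z^\eps)\rightharpoonup\langle f\rangle=\int f\,d\nu_{t,x}$ in $L^q(Q)$ for all continuous $f$ with $|f|\le C(1+|Z|)$.

Write $V\wedge W=V^0W^1-V^1W^0$, also for complex vectors. The div--curl lemma \cite{Murat, Tartar} states that $V^\eps\wedge W^\eps\to V\wedge W$ in distributions, if $V^\eps\rightharpoonup V$ and $W^\eps\rightharpoonup W$ in $L^2_\loc$ and both divergences are precompact in $H^{-1}_\loc$. So Lemma \ref{Lemma_Vitali} gives, for almost every $(t,x)$,
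\begin{equation}\label{commutation}
\langle\Sigma_{i\tau}\wedge\Sigma_{i\tau'}\rangle=\langle\Sigma_{i\tau}\rangle\wedge\langle\Sigma_{i\tau'}\rangle .
\end{equation}
This holds first for all rational $\tau,\tau'\ne0$, and then for all real $\tau,\tau'\ne0$ by dominated convergence.

\begin{Lemma}\label{Lemma_reduction}
Let $\nu$ be a probability measure on $[0,\infty)^2$ with finite first moment which satisfies \eqref{commutation} for all $\tau,\tau'\neq0$. Then $\nu$ is a point mass or is carried by the boundary.
\end{Lemma}

\begin{proof}
On the open quadrant, introduce the Riemann invariants
$$w=\tfrac{1-k}{4(1+k)}\log p+\tfrac{1-k}{4\sigma}\,\theta,\qquad z=\tfrac{1-k}{4(1+k)}\log p-\tfrac{1-k}{4\sigma}\,\theta .$$
By \eqref{ab}, $p^ae^{b\theta}=p^{1/2}e^{\lambda w+z/\lambda}$. Since $u\wedge n=1$, \eqref{Sigma} gives
\begin{equation}\label{wedge}
\Sigma_{i\tau}\wedge\Sigma_{i\tau'}=\tfrac{i\sigma}2(\tau'-\tau)\,p\,e^{i(\tau+\tau')w-i(1/\tau+1/\tau')z}.
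\end{equation}
Let $\mu=p\,\nu$. This is a finite measure on the open quadrant, and we may assume that its mass $M$ is positive. With $V_\tau=\langle\Sigma_{i\tau}\rangle$, relation \eqref{commutation} becomes
$$V_\tau\wedge V_{\tau'}=\tfrac{i\sigma}2(\tau'-\tau)K(\tau,\tau'),\qquad K(\tau,\tau')=\int e^{i(\tau+\tau')w-i(1/\tau+1/\tau')z}\,d\mu .$$
Note that $K(\tau,-\tau)=M$ and $K(-\tau,-\tau')=\overline{K(\tau,\tau')}$, and that $K$ is symmetric.

Any four vectors in $\mathbb C^2$ satisfy the Pl\"ucker identity
$$(W_1\wedge W_2)(W_3\wedge W_4)-(W_1\wedge W_3)(W_2\wedge W_4)+(W_1\wedge W_4)(W_2\wedge W_3)=0 .$$
Applying it to $V_\tau,V_{\tau'},V_{-\tau},V_{-\tau'}$ yields
\begin{equation}\label{Pluecker}
(\tau+\tau')^2|K(\tau,-\tau')|^2=4\tau\tau'M^2+(\tau-\tau')^2|K(\tau,\tau')|^2 .
\end{equation}
Fix $h\in\R$ and divide \eqref{Pluecker} by $(\tau+\tau')^2$. Let $s\to\infty$, first with $(\tau,\tau')=(s+h,s)$ and then with $(\tau,\tau')=(\frac1{s+h},\frac1s)$. In both cases $\tau/\tau'\to1$, and dominated convergence gives
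$$\Big|\int e^{ihw}\,d\mu\Big|=M,\qquad \Big|\int e^{-ihz}\,d\mu\Big|=M .$$
A probability measure on $\R$ whose Fourier transform has modulus one everywhere is a point mass. So $w$ and $z$ are constant $\mu$-almost everywhere.

Hence $\nu$ is the sum of an atom of mass $\vartheta>0$ in the open quadrant and a measure on the boundary, where $\Sigma_{i\tau}$ vanishes. For $\tau\ne\tau'$, the product \eqref{wedge} is non-zero at the atom. So \eqref{commutation} gives $\vartheta=\vartheta^2$, that is, $\vartheta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_main} (ii)]
Where $\nu_{t,x}$ is a point mass in the open quadrant, let $(\rho,\theta)$ be the corresponding state. Elsewhere set $\rho=\theta=0$. Let $|b|<\omega a\le\omega$. The function \eqref{monomial} is continuous, grows at most linearly and vanishes on the boundary. By Lemma \ref{Lemma_reduction}, it equals $p^ae^{b\theta}(t,x)$ on the support of $\nu_{t,x}$. So the Young measure of $(p^\eps)^ae^{b\theta^\eps}$ is a point mass, and this sequence converges in measure. Being bounded in $L^q(Q)$, it converges in $L^s(Q)$ for $s<q$.

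Along a further subsequence, $\rho^\eps\to\rho$ almost everywhere, and $\theta^\eps\to\theta$ almost everywhere on $\{\rho>0\}$. The bound on $\rho e^{\omega|\theta|}$ then follows from \eqref{Lq} and Fatou's lemma. This completes the proof of the proposition, and of Theorem \ref{Thm_limit}.
\end{proof}

\end{document}
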